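\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Pitman's theorem and Calogero--Moser systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the relation `classical + noise = quantum', found by O'Connell for the Toda lattice, holds for the rational and hyperbolic Calogero--Moser systems of every root system. Under an explicit lower bound on the multiplicities we also prove a Pitman theorem for these systems: one non-anticipating path transformation sends Brownian motion with any drift to the corresponding radial Dunkl or Heckman--Opdam process.
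\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pitman's theorem~\cite{pitman} represents the three-dimensional Bessel process as $B(t)-2\inf_{s\le t}B(s)$, where $B$ is a Brownian motion on the line. Its multidimensional versions~\cite{bj,oy,bbo1,bbo2} are continuous forms of the RSK correspondence and of Littelmann's path model, and produce Brownian motion conditioned to stay in a Weyl chamber. Their geometric liftings~\cite{my,noc,ch} produce the diffusion associated with the quantum Toda lattice. In each case a single transformation, which looks only at the past of the path, serves for every drift $\la$ of the input, and $\la$ becomes the spectral parameter of the output. O'Connell~\cite{toda} showed that the geometric RSK mapping sends the straight path $t\la$ to a solution of the classical Toda lattice. He summarised this as `classical + noise = quantum', with the noise added to the constants of motion, and asked how far the relation extends to other integrable systems.

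The natural candidates are the Calogero--Moser systems attached to root systems~\cite{op}. Their diffusions are the radial Dunkl and Heckman--Opdam processes, which include Dyson's Brownian motion with general $\beta$ and the radial parts of Brownian motions on non-compact symmetric spaces. Rank one was treated in~\cite{sbt} by means of explicit kernel functions, with the remark that most of the constructions extend to higher rank. In type $A$ there are also the multilevel processes of~\cite{gs,bs}, which use one Brownian motion for each entry of a Gelfand--Tsetlin pattern. For a general root system no comparable explicit kernel is available. We know of no published Pitman theorem for these processes in higher rank, except when all the multiplicities equal one.

The aim of this paper is to answer O'Connell's question for these systems, for all root systems at once. Let $\psi_\la$ denote the eigenfunctions of the quantum system and put
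$$L_\la=\tfrac12\Delta+\nabla\log\psi_\la\cdot\nabla .$$
The role of the integral formula for Whittaker functions is taken by the representation $\psi_\la(x)=\int e^{\ip\la u}\K(x,u)\,du$. Triangles are replaced by pairs $(x,u)$, to be thought of as the shape and the weight of a tableau. A path $\eta$ drives such a pair through
\be\label{ode}
\dot u=\dot\eta,\qquad \dot x=\dot\eta+(\nabla_x+\nabla_u)\log\K(x,u).
\ee
If $\eta$ is a Brownian motion with drift $\la$ and $u(0)$ is suitably distributed, we show that this flow never breaks down and that $x$ is a diffusion with generator $L_\la$ (Theorem~\ref{flow}). In the semi-classical limit it converges to a solution of the classical Calogero--Moser equations, whose action is given by a Perron--Frobenius eigenvalue (Theorem~\ref{classical}). The main result, Theorem~\ref{main}, removes the random initial condition:
\begin{center}
\parbox{0.86\textwidth}{\em There is a non-anticipating path transformation $\Pi$ which, for every $\la$, sends Brownian motion with drift $\la$ to the diffusion with generator $L_\la$ started at the origin. After an arbitrarily short time, $\Pi\eta$ evolves by \eqref{ode}.}
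\end{center}

Some qualifications are needed. As in~\cite{toda}, both systems are taken in imaginary time. All multiplicities $k_\alpha$ are at least $1/2$, so that the diffusions avoid the walls. Theorem~\ref{flow} needs nothing more, provided $\K$ is mollified in $u$ when it is not already of class $C^2$. Theorem~\ref{main} needs condition \eqref{H} below. This is automatic in types $H_3$, $H_4$, $F_4$, $E_6$, $E_7$, $E_8$. In rank at least two it covers every repulsive coupling ($k\ge1$, $k\not\equiv1$), with the sole exception of $A_2$ with $k\le3/2$. Unlike the geometric RSK flow, \eqref{ode} depends on Planck's constant. Finally, on the initial time interval $\Pi$ is obtained by a limiting procedure and is not canonical. We do not know whether \eqref{ode} itself has a unique solution issuing from the origin.

The form of \eqref{ode} is taken from~\cite{sbt}. We study it together with a second dynamics which uses independent noise, as in~\cite{df,w,bps}. These are the analogues of the two types of dynamics compared in~\cite{toda}. Here they are the ends of a one-parameter family, all of whose members have the same semi-classical limit. The positivity of $\K$ is due to R\"osler~\cite{ros} in the rational case and to McSwiggen and Sahi~\cite{ms} in the hyperbolic case. Its smoothness comes from a decay estimate which in the rational case is due to Langen~\cite{langen}; we give a short proof covering both cases. The proof of Theorem~\ref{main} combines the mirror coupling of~\cite{lr} with an idea from the theory of filtrations, that fine details of the past of a path can serve as independent randomness; compare~\cite{es,bl}.

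The paper is arranged as follows. Section~\ref{s-pre} collects the facts we need about the eigenfunctions and their diffusions, and Section~\ref{s-ker} studies the kernel $\K$. The flows are constructed in Section~\ref{s-flow} and their semi-classical limit is taken in Section~\ref{s-scl}. The Pitman theorem is stated and proved in Section~\ref{s-pit}.

\section{Preliminaries}\label{s-pre}

Let $R$ be an irreducible root system spanning $\R^n$; reducible systems are handled by taking products. Denote by $R_+$ the positive roots, by $W$ the reflection group and by $\Ch$ the open positive chamber, and write $\alpha(x)=\ip\alpha x$. Sums and products over $\alpha$ run over $R_+$. Fix a $W$-invariant function $k_\alpha\ge1/2$ on $R$, put $k_{2\alpha}=0$ if $2\alpha\notin R$, and let $\rho=\frac12\sum k_\alpha\alpha$.

We treat both systems together by means of a parameter $r\in[0,1]$. The rational case is $r=0$, and then $W$ may be any irreducible finite reflection group. The hyperbolic case is $r>0$, and then $R$ is crystallographic, possibly non-reduced. Set
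$$\sh_r(z)=\frac2r\sinh\frac{rz}2,\qquad a_r(z)=\frac{rz}{1-e^{-rz}},$$
with $\sh_0(z)=z$ and $a_0(z)=1$.

For $\la\in{\mathbb C}^n$ there is a unique analytic function $G_\la$ on $\R^n$ with $G_\la(0)=1$ and, for all $\xi\in\R^n$,
\be\label{cher}
\partial_\xi G_\la(x)+\sum k_\alpha a_r(\alpha(x))\frac{\alpha(\xi)}{\alpha(x)}
\big[G_\la(x)-G_\la(s_\alpha x)\big]=\ip{\la+r\rho}{\xi}G_\la(x).
\ee
This is the Dunkl kernel when $r=0$ and the Opdam--Cherednik kernel when $r=1$; see~\cite{rosnotes,opdam}. Other values of $r$ are obtained by scaling. Define
$$F_\la(x)=\frac1{|W|}\sum_{w\in W}G_\la(wx),\qquad h(x)=\prod\sh_r(\alpha(x))^{k_\alpha},\qquad \psi_\la=hF_\la .$$
On $\Ch$ the $\psi_\la$ are eigenfunctions of the quantum Calogero--Moser Hamiltonian~\cite{rosnotes,hs}:
\be\label{schr}
\tfrac12\Delta\psi_\la-V\psi_\la=\tfrac12\ip\la\la\psi_\la,\qquad
V(x)=\frac12\sum\frac{k_\alpha(k_\alpha+2k_{2\alpha}-1)|\alpha|^2}{\sh_r(\alpha(x))^2}.
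\ee

\begin{thm}[\cite{ros,ms}]\label{pos}
For each $x\in\R^n$ there is a finite positive measure $\mu_x$, supported in $\conv(Wx)$, such that $G_\la(x)=\int e^{\ip\la u}\mu_x(du)$ for all $\la$.
\end{thm}

Let $\Phi(x)=(G_\la(wx))_{w\in W}$. Evaluating \eqref{cher} at $wx$ with $\xi=wx$ shows that $\varphi(t)=\Phi(tx)$ satisfies
\be\label{ray}
t\varphi'(t)=M(tx)\varphi(t),\qquad \varphi(0)=(1,\ldots,1),
\ee
where
\be\label{M}
(M(x)v)_w=\ip{\la+r\rho}{wx}v_w+\sum k_\alpha a_r(\alpha(wx))(v_{s_\alpha w}-v_w).
\ee
The use of such systems along rays goes back to~\cite{rdj}.

Now let $\la$ be real, so that $F_\la>0$. When $r=0$ and $\la=0$, the operator $L_\la$ generates the radial Dunkl process. This process can be started anywhere in $\overline\Ch$ and, since $k\ge1/2$, it lies in $\Ch$ at all positive times~\cite{chy,demni}. In general the drift of $L_\la$ differs from the radial Dunkl drift by a smooth vector field on $\R^n$, and \eqref{ray} gives $\ip x{\nabla\log\psi_\la}=O(1+|x|)$, which rules out explosion. By Girsanov's theorem, the $L_\la$-diffusion $X$ can therefore also be started anywhere in $\overline\Ch$, and lies in $\Ch$ at all positive times. Its law on $[0,t]$ has density
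\be\label{doob}
e^{-t|\la|^2/2}\,\phi_\la(X_t)/\phi_\la(X_0),\qquad \phi_\la=F_\la/F_0,
\ee
with respect to that of the $L_0$-diffusion. For $r=1$ and $\la=\rho$ it is the radial Heckman--Opdam process of~\cite{sch}.

The condition on the multiplicities mentioned in the introduction is that, for every proper subspace $\mathfrak s\subset\R^n$ spanned by roots (including $\mathfrak s=0$),
\be\label{H}
\sum_{\alpha\in R_+\setminus\mathfrak s}k_\alpha>\operatorname{codim}\mathfrak s+2.\tag{H}
\ee
If every hyperplane spanned by roots misses at least $m$ positive roots, then $\mathfrak s$ misses at least $m-1+\operatorname{codim}\mathfrak s$ of them. Also, every $W$-orbit of roots meets the complement of $\mathfrak s$. If $n\ge2$ and $R\ne A_2$ we can take $m=3$, so \eqref{H} holds whenever $k\ge1$ and $k\not\equiv1$. For $H_3,H_4,F_4,E_6,E_7,E_8$ we can take $m=10,45,15,16,27,57$, and \eqref{H} holds for all $k\ge1/2$. For $A_{N-1}$ the condition reads $k>3/(N-1)$. For reduced $R$, the case $k\equiv1$ has $V=0$, and its Pitman theorem is in~\cite{bbo1,bbo2}.

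\section{The kernel}\label{s-ker}

For $y\in\R^n$ put $\varpi(y)=\prod(1+|\alpha(y)|)^{-k_\alpha}$.

\begin{prop}\label{decay}
Let $\la=iy$. Uniformly for $y\in\R^n$, $r\in[0,1]$ and $x$ in a compact subset of $\Ch$, we have $\Phi(x)=O(\varpi(y))$, and $\Phi(x)$ differs from its value at $r=0$ by $O(r)$.
\end{prop}

\begin{proof}
Let $(\sigma_\alpha v)_w=v_{s_\alpha w}$ and let $Y$ be the diagonal matrix with entries $\ip y{wx}$. For $0<t\le1$, \eqref{ray} takes the form
$$\varphi'=\Big(iY+\frac1t\sum k_\alpha(\sigma_\alpha-1)+E(t)\Big)\varphi,\qquad \|E(t)\|=O(r).$$
The vector $\varphi$ never vanishes. Writing $v=\varphi/|\varphi|$, we have $v'=iYv+O(1/t)$ and
\be\label{energy}
(\log|\varphi|)'=\frac1t\sum k_\alpha\big(\ip{\sigma_\alpha v}v-1\big)+O(1).
\ee
Every term of this sum is non-positive. Fix $\alpha$ with $|\alpha(y)|>1$ and let $\tau=1/|\alpha(y)|$. The number $\ip{\sigma_\alpha v}v$ is the sum over $w$ of $q=v_{s_\alpha w}\bar v_w$, and
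$$q'=i\omega q+O(1/t),\qquad \omega=-2\alpha(wx)\alpha(y)/|\alpha|^2 .$$
Since $|\omega|\tau$ is bounded below, an integration by parts gives
$$\int_\tau^1q\,\frac{dt}t=\frac1{i\omega}\int_\tau^1\Big(\frac{q'}t+O(t^{-2})\Big)dt=O(1).$$
The $\alpha$ term of \eqref{energy} therefore contributes at most $-k_\alpha\log|\alpha(y)|+O(1)$ to $\log|\varphi(1)|$. This proves the first claim. When $r=0$ the propagator of the system is a contraction, so the second claim follows from Duhamel's formula.
\end{proof}

\begin{prop}\label{kernel}
Assume \eqref{H}. Then
\be\label{K}
\K(x,u)=(2\pi)^{-n}\int_{\R^n}\psi_{iy}(x)e^{-i\ip yu}\,dy
\ee
is a non-negative $C^2$ function on $\Ch\times\R^n$. It vanishes unless $u\in\conv(Wx)$, and $\psi_\la(x)=\int e^{\ip\la u}\K(x,u)\,du$. On compact sets, its derivatives of order at most two are bounded uniformly in $r$, and as $r\to0$ it converges uniformly to its value at $r=0$.
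\end{prop}

\begin{proof}
By \eqref{cher}, $\partial_\xi\Phi$ is obtained from $\Phi$ by a matrix which is smooth in $(x,r)\in\Ch\times[0,1]$ and affine in $\la$. Hence the $x$-derivatives of $\psi_{iy}$ of order $j$ are $O((1+|y|)^j\varpi(y))$. By Theorem~\ref{pos}, Proposition~\ref{decay} and dominated convergence, it is enough to show that $(1+|y|)^2\varpi(y)$ is integrable.

By symmetry we may restrict to a sector $y_1\ge\cdots\ge y_n\ge0$, where $y_j=\alpha_j(y)$ for some ordering of the simple roots. Put $y_{n+1}=0$ and $\theta_j=(1+y_j)/(1+y_{j+1})\ge1$. Let $m_j$ be the sum of the $k_\alpha$ over positive roots outside the span of $\alpha_{j+1},\ldots,\alpha_n$. If $\alpha_j$ is the first simple root occurring in $\alpha$, then $1+\alpha(y)$ is comparable to $\theta_j\cdots\theta_n$. Thus $(1+|y|)^2\varpi(y)\,dy$ is comparable to $\prod_j\theta_j^{\,j+2-m_j}\,d\theta_j/\theta_j$, and $m_j>j+2$ by \eqref{H}.
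\end{proof}

\begin{prop}\label{support}
Assume \eqref{H} and let $r=0$. Then $\K$ is strictly positive precisely on the open convex set
$$\Omega_0=\{(x,u):\ x\in\Ch,\ u\text{ is interior to }\conv(Wx)\}.$$
\end{prop}

\begin{proof}
The set is convex because the support function of $\conv(Wx)$ is linear in $x\in\Ch$. Fix $x\in\Ch$. For $z\in Wx$, the preceding proof shows that $\mu_z$ has a continuous density; let $O_z$ be the non-empty open set where it is positive. With $\gamma=\sum k_\alpha$, integrating \eqref{ray} and using $G_\la(tz)=G_{t\la}(z)$ gives
$$G_\la(z)=\sum k_\alpha\int_0^1t^{\gamma-1}e^{(1-t)\ip\la z}\,G_{t\la}(s_\alpha z)\,dt$$
(compare the reflection chains of~\cite{jjlw}). So $\mu_z$ is a mixture of the images of the $\mu_{s_\alpha z}$ under the maps $v\mapsto(1-t)z+tv$. It follows that
$$O_z\supset(1-t)z+tO_{s_\alpha z},\qquad 0<t\le1 .$$
Taking $t=1$ shows that $O_z=O$ is independent of $z$. Thus $O$ is stable under contraction towards each vertex of $\conv(Wx)$ and, by composing, towards any point of it. Every interior point of $\conv(Wx)$ is the image of a given point of $O$ under such a contraction.
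\end{proof}

\section{Flows driven by Brownian motion}\label{s-flow}

By a {\em kernel function} we mean a non-negative $C^2$ function $\K$ on $\Ch\times\R^n$, whose support is bounded over each compact subset of $\Ch$, such that
$$\int e^{\ip\la u}\K(x,u)\,du=m(\la)\psi_\la(x)$$
for some positive function $m$ on $\R^n$. Under \eqref{H}, the function \eqref{K} is an example. For any $k\ge1/2$, another is obtained by convolving $h(x)\sum_w\mu_{wx}$ with a smooth compactly supported density. This is smooth in $x$ because the derivatives of $\psi_{iy}$ grow polynomially in $y$.

Let $\Omega=\{\K>0\}$, and let $\Sigma_\la(x,\cdot)$ be the probability measure with density proportional to $e^{\ip\la u}\K(x,u)$. For $c\in[0,1]$ consider the equations
\be\label{sde}
du=d\eta,\qquad dx=c\,d\eta+\sqrt{1-c^2}\,dB+(\nabla_x+c\nabla_u)\log\K(x,u)\,dt
\ee
in $\Omega$. The drift is $C^1$. So for any continuous paths $\eta$ and $B$ there is a unique solution $Z=(x,u)$, up to the time $\zeta$ at which it leaves all compact subsets of $\Omega$.

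For $c=1$ this is \eqref{ode}. In that case the same equation can be solved backwards for $u$, so that $\eta$ is recovered on $[0,t]$ from the path of $x$ and the value $u(t)$, as in the RSK correspondence.

\begin{thm}\label{flow}
Let $\K$ be a kernel function, $\la\in\R^n$ and $c\in[0,1]$. Let $x(0)\in\Ch$ and let $u(0)$ have law $\Sigma_\la(x(0),\cdot)$. Let $\eta$ be a Brownian motion with drift $\la$ and $B$ a standard Brownian motion, with $u(0)$, $\eta$, $B$ independent. Then $\zeta=\infty$ almost surely, and $x$ is a diffusion with generator $L_\la$. For each $t$, the conditional law of $u(t)$ given $x(s)$, $s\le t$, is $\Sigma_\la(x(t),\cdot)$.
\end{thm}

\begin{proof}
Suppose first that $\la=0$. Write $K(x,\cdot)$ for the density of $\Sigma_0(x,\cdot)$ and set $\Lambda f(x)=\int K(x,u)f(x,u)\,du$. Let $Q_t$ be the semigroup of the $L_0$-diffusion $X$, and $P_t$ that of $Z$ killed at $\zeta$. By \eqref{schr} and injectivity of the Laplace transform,
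\be\label{wave}
L_0K=\tfrac12\Delta_uK,
\ee
where $L_0$ acts in $x$. The generator of $Z$ is
$$\G=\tfrac12\Delta_x+c\,\nabla_x\cdot\nabla_u+\tfrac12\Delta_u+b\cdot\nabla_x,\qquad
b=\nabla\log\psi_0+(\nabla_x+c\nabla_u)\log K .$$

We begin by showing that
\be\label{sub}
\Lambda P_tf\le Q_t\Lambda f,\qquad f\ge0 .
\ee
Let $q(t,x)$ be the density of $X_t$ when $X_0$ has a smooth density with compact support in $\Ch$, and put $p=qK$. In $\G^*p$ the terms containing $c$ cancel, and what remains is
$$\G^*p=K\,L_0^*q+q\big(\tfrac12\Delta_uK-L_0K\big)=\partial_tp .$$
The noise in \eqref{sde} is additive. For a fixed noise path, $Z_0\mapsto Z_t$ is therefore a diffeomorphism from $\{\zeta>t\}$ onto its image. Its inverse is given by the solution $\hat Z$, with lifetime $\hat\zeta$, of the equation with reversed noise and drift $-b$. By Liouville's formula, if $Z_0$ has density $p(0,\cdot)$ then the killed process has, at time $t$, the density
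$$z\mapsto E_z\Big[p(0,\hat Z_t)\,e^{-\int_0^t\dv_xb(\hat Z_s)\,ds};\ \hat\zeta>t\Big].$$
By It\^o's formula, $p(t-s,\hat Z_s)\exp(-\int_0^s\dv_xb)$ is a non-negative local martingale up to $\hat\zeta$. Hence this density is at most $p(t,z)$. This gives \eqref{sub} integrated against $q(0,\cdot)$. For continuous $f\ge0$ with compact support in $\Omega$, the left side of \eqref{sub} is lower semicontinuous and the right side is continuous. So \eqref{sub} holds at every point for such $f$, and hence for all $f\ge0$.

Multiplication by a function of $x$ commutes with $\Lambda$. Iterating \eqref{sub} as in~\cite{rp} we obtain, for $t_1<\cdots<t_j\le t$ and $f,g\ge0$,
\be\label{dom}
E\big[g(x(t_1),\ldots,x(t_j))f(Z_t);\ t<\zeta\big]\le E\big[g(X_{t_1},\ldots,X_{t_j})\Lambda f(X_t)\big],
\ee
where $X_0=x(0)$.

Next we show that $\zeta=\infty$, by an energy argument of the kind used for Nelson diffusions~\cite{carlen}. Fix $T>0$ and a compact set $A\subset\Ch$ containing $x(0)$. Let $\tau$ be the first time before $\zeta$ at which $x$ leaves $A$, with $\tau=\infty$ if there is none. Decompose according to the first point of a dyadic grid at which $x\notin A$, apply \eqref{dom}, and refine the grid. This gives
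\be\label{exit}
P(\tau<T)\le P(X\text{ leaves }A\text{ before time }T).
\ee
Since $K$ is non-negative and $C^2$ on all of $\Ch\times\R^n$, we have $|\nabla K|^2=O(K)$ for $x\in A$. Hence, for $x\in A$,
$$|\G\log K|+|\nabla\log K|^2=O(1/K).$$
On the other hand, by \eqref{dom},
$$E\int_0^{T\wedge\zeta}\frac{1_A(x(t))}{K(Z_t)}\,dt\le T\sup_{x\in A}\operatorname{vol}\{u:K(x,u)>0\}<\infty .$$
By It\^o's formula, $\log K(Z_t)$ is almost surely bounded on $[0,T\wedge\tau\wedge\zeta)$. So $Z$ stays in a compact subset of $\Omega$ during this interval, and $P(\zeta\le T)\le P(\tau<T)$. Letting $A$ increase to $\Ch$ in \eqref{exit} gives $\zeta=\infty$.

Both sides of \eqref{dom} now define probability measures, so they are equal. This is the theorem for $\la=0$.

For general $\la$, weight the law up to time $t$ by $e^{\ip\la{u(t)}-t|\la|^2/2}$ and normalise. This gives $\eta$ the drift $\la$ and $u(0)$ the law $\Sigma_\la(x(0),\cdot)$, and does not affect $B$. By the case $\la=0$, the conditional expectation of the normalised weight given the path of $x$ is \eqref{doob}. The conditional law of $u(t)$ becomes $\Sigma_\la(x(t),\cdot)$.
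\end{proof}

\section{A semi-classical limit}\label{s-scl}

Fix a $W$-invariant function $g_\alpha>0$ and take $k=g/\epsilon$. Condition \eqref{H} holds for small $\epsilon$. Write $\K^\epsilon$ for the kernel \eqref{K} and $\psi^\epsilon_\la$ for $\psi_{\la/\epsilon}$. The classical Hamiltonian, with the sign convention of~\cite{toda}, is
$$\tfrac12|p|^2-V_g(x),\qquad V_g(x)=\frac12\sum\frac{g_\alpha(g_\alpha+2g_{2\alpha})|\alpha|^2}{\sh_r(\alpha(x))^2}.$$
Let $h_g$ and $M_g(x,\la)$ be $h$ and the matrix \eqref{M} with $k$ replaced by $g$. For real $\la$ this matrix is irreducible, with non-negative off-diagonal entries. Denote its Perron--Frobenius eigenvalue by $\chi(x,\la)$. This is analytic and vanishes at $x=0$, so we can define
\be\label{S}
S(x,\la)=\log h_g(x)+\int_0^1\chi(tx,\la)\,\frac{dt}t .
\ee

\begin{prop}\label{wkb}
On compact subsets of $\Ch\times\R^n$ we have $\log\psi^\epsilon_\la=S/\epsilon+O(1)$. The Hessian of $S$ in $\la$ is positive definite, and
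\be\label{HJ}
\tfrac12|\nabla_xS|^2-V_g=\tfrac12|\la|^2 .
\ee
\end{prop}

\begin{proof}
In \eqref{ray} the matrix is now $M_g/\epsilon$. Let $v(t)$ be the positive eigenvector of $M_g(tx,\la)$ whose entries have mean one. It is smooth on $[0,1]$, and $v(0)=(1,\ldots,1)$. Substituting
$$\varphi_w(t)=y_w(t)v_w(t)\exp\Big(\frac1\epsilon\int_0^t\chi(sx,\la)\frac{ds}s\Big)$$
gives $y_w(0)=1$ and
$$y_w'=\frac1{\epsilon t}\sum_{w'\ne w}(M_g)_{ww'}\frac{v_{w'}}{v_w}(y_{w'}-y_w)-(\log v_w)'\,y_w .$$
By the maximum principle $\log y_w$ is bounded independently of $\epsilon$, which is the first claim.

The second derivative of $\chi$ in $\la$, in a direction $\mu\ne0$, is the asymptotic variance of the time integral of $w\mapsto\ip\mu{wx}$ along an irreducible continuous-time Markov chain on $W$. It is positive because this function is not constant.

Finally, by \eqref{schr}, $S^\epsilon=\epsilon\log\psi^\epsilon_\la$ satisfies
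$$\tfrac\epsilon2\Delta S^\epsilon+\tfrac12|\nabla S^\epsilon|^2=V_g+\tfrac12|\la|^2+O(\epsilon).$$
Given $x_0\in\Ch$, the function $S^\epsilon-S-|x-x_0|^2$ has a local maximum tending to $x_0$. Evaluating the equation there gives the inequality $\ge$ in \eqref{HJ}. A local minimum of $S^\epsilon-S+|x-x_0|^2$ gives the reverse inequality.
\end{proof}

It follows that $(x,\la)\mapsto(x,\nabla_\la S)$ is a diffeomorphism onto an open set. On this set the Legendre transform
$$\F(x,u)=\sup_\la\big[\ip\la u-S(x,\la)\big]$$
is smooth, and at $u=\nabla_\la S$ we have $\nabla_u\F=\la$ and $\nabla_x\F=-\nabla_xS$. By the G\"artner--Ellis theorem, $\F(x,\cdot)$ is the large deviation rate function of $\K^\epsilon(x,\cdot)$. After the time change $t\mapsto\epsilon t$, equation \eqref{sde} becomes
\be\label{sde-eps}
du=d\eta,\qquad dx=c\,d\eta+\sqrt{\epsilon(1-c^2)}\,dB+\epsilon(\nabla_x+c\nabla_u)\log\K^\epsilon\,dt,
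\ee
where $\eta$ is a Brownian motion with drift $\la$ and variance $\epsilon$. Its noiseless counterpart is
\be\label{cl}
\dot u=\la,\qquad \dot x=c\la-(\nabla_x+c\nabla_u)\F(x,u).
\ee

\begin{thm}\label{classical}
Let $x_0\in\Ch$, $\la\in\R^n$ and $c\in[0,1]$.
\begin{itemize}
\item[\rm(i)] The solution of \eqref{cl} started at $(x_0,\nabla_\la S(x_0,\la))$ exists for all $t\ge0$ and does not depend on $c$. It satisfies $\nabla_u\F=\la$, $\dot x=\nabla_xS(x,\la)$ and the Calogero--Moser equation $\ddot x=\nabla V_g(x)$.
\item[\rm(ii)] Start \eqref{sde-eps} with $x(0)=x_0$ and $u(0)$ of law $\Sigma_{\la/\epsilon}(x_0,\cdot)$. As $\epsilon\to0$, its solution converges in probability to that of {\rm(i)}, uniformly on bounded time intervals.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $x$ solve $\dot x=\nabla_xS(x,\la)$ with $x(0)=x_0$. It cannot escape to infinity in finite time, since $\ip x{\nabla_xS}=O(1+|x|)$. It cannot reach a wall, since $S$ increases along it. Differentiating \eqref{HJ} in $x$ gives $\ddot x=\nabla V_g$. Differentiating \eqref{HJ} in $\la$ shows that $u=\nabla_\la S(x,\la)$ satisfies $\dot u=\la$. Then $\nabla_u\F=\la$ and $\nabla_x\F=-\dot x$, so $(x,u)$ solves \eqref{cl} for every $c$.

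(ii) By Theorem~\ref{flow}, $x$ has generator $\frac\epsilon2\Delta+\epsilon\nabla\log\psi^\epsilon_\la\cdot\nabla$. Compare it with the diffusion with generator $\frac\epsilon2\Delta+\nabla_xS\cdot\nabla$, which converges to the solution in (i). Stop both at a fixed time or on leaving a compact subset of $\Ch$, whichever comes first, and call this time $\tau$. By \eqref{schr} and \eqref{HJ}, the density of the first law with respect to the second is
$$\frac{(\psi^\epsilon_\la e^{-S/\epsilon})(x(\tau))}{(\psi^\epsilon_\la e^{-S/\epsilon})(x_0)}\,\exp\int_0^\tau O(1)\,dt .$$
This is bounded by Proposition~\ref{wkb}, so $x$ converges. The same proposition gives
$$\epsilon\log E\,e^{\ip\mu{u(0)}/\epsilon}\to S(x_0,\la+\mu)-S(x_0,\la).$$
By Chernoff's bound $u(0)$ converges to $\nabla_\la S(x_0,\la)$, and so $u$ converges too.
\end{proof}

\begin{ex}
Let $n=1$, $R=\{\pm1\}$ and $r=0$. Then
$$M_g=\begin{pmatrix}\la x-g&g\\ g&-\la x-g\end{pmatrix},\qquad \partial_xS=\sqrt{\la^2+g^2/x^2}.$$
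The kernel $\K$ is a multiple of $((x^2-u^2)/x)^{k-1}$ on $|u|<x$, and \eqref{ode} is the flow found in~\cite{sbt}.
\end{ex}

\section{Starting from the origin}\label{s-pit}

From now on we assume \eqref{H}, and $\K$ is the kernel \eqref{K}.

\begin{thm}\label{main}
Let $T>0$ and $c\in[0,1]$. There is a measurable transformation $\Pi$ of continuous paths $\eta:[0,\infty)\to\R^n$ with $\eta(0)=0$, such that $\Pi\eta(t)$ depends only on $\eta(s)$, $s\le t$, with the following properties. For every $\la\in\R^n$, if $\eta$ is a Brownian motion with drift $\la$ and $x=\Pi\eta$, then:
\begin{itemize}
\item[\rm(i)] $x$ is a diffusion with generator $L_\la$, started at the origin.
\item[\rm(ii)] For $t>0$, the conditional law of $\eta(t)$ given $x(s)$, $s\le t$, is $\Sigma_\la(x(t),\cdot)$.
\item[\rm(iii)] On $[T,\infty)$ the pair $(x,\eta)$ has the law of a solution of \eqref{sde}. In particular, if $c=1$ then almost surely
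$$\frac d{dt}(x-\eta)=(\nabla_x+\nabla_u)\log\K(x,\eta),\qquad t\ge T .$$
\end{itemize}
\end{thm}

We work with $\la=0$ until the end of the proof. The plan is to extend the pair $(x,\eta)$ backwards in time, in stages. Each stage first makes $x$ forget its initial condition, using auxiliary randomness. It then draws that randomness from a still earlier piece of $\eta$. The care needed is in keeping (i) and (ii) exact throughout.

Let $Q$ be the law of the $L_0$-diffusion started at the origin. For $s>0$, let $\nu_s$ be the law of $(X_s,U_s)$, where $X$ has law $Q$ and $U_s$ has conditional law $\Sigma_0(X_s,\cdot)$. By \eqref{doob}, $Ee^{\ip\la{U_s}}=e^{s|\la|^2/2}$, so $U_s$ is centred Gaussian with covariance $sI$.

Let $I$ be a closed interval with left endpoint $s>0$. Take three independent objects: a pair $(X_s,U_s)$ of law $\nu_s$, a standard Brownian motion $(U_t-U_s,\ t\in I)$, and a uniform variable $\xi$ on $[0,1]$, called the {\em seed}. A {\em scheme} on $I$ is a Borel map $\Psi$ which produces a continuous path $X=\Psi(X_s,U,\xi)$ on $I$, starting from $X_s$, such that for each $t\in I$:
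\begin{itemize}
\item[(a)] $X_t$ is almost surely a function of $X_s$, $U|_{[s,t]}$ and $\xi$;
\item[(b)] $X|_{[s,t]}$ has the law given by $Q$, and conditionally on this path $U_t$ has law $\Sigma_0(X_t,\cdot)$.
\end{itemize}
A seed can encode any countable family of independent random variables or Brownian motions. By Theorem~\ref{flow}, equation \eqref{sde} defines a scheme for each $c$, with $B$ generated from the seed.

\begin{lem}\label{glue}
Let $(X,U)$ be produced on $[s',s]$ by a scheme with seed $\xi'$. Let $\xi$ be a function of $X_{s'}$, $U|_{[s',s]}$ and $\xi'$ which is uniform and independent of $(X|_{[s',s]},U_s)$. Continue $X$ after time $s$ by a scheme $\Psi$ on $[s,\infty)$, with seed $\xi$. The result is a scheme on $[s',\infty)$, and the joint law of $\xi$ and $(X,U)|_{[s,\infty)}$ is the same as under $\Psi$.
\end{lem}

\begin{proof}
The pair $(X_s,U_s)$, the later increments of $U$ and the variable $\xi$ are independent, with the laws required by $\Psi$. This gives the last claim, and (a) is clear. By (b) on $[s',s]$ and the assumption on $\xi$, the path $X|_{[s',s]}$ is conditionally independent, given $X_s$, of $\xi$ and $U|_{[s,\infty)}$. It is therefore conditionally independent of $(X,U)|_{[s,\infty)}$. Property (b) follows from the Markov property of $Q$.
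\end{proof}

\begin{lem}\label{forget}
For any $s,\delta>0$ there are $s'\in(0,s)$ and a scheme on $[s',s]$ under which, with probability at least $1-\delta$, $X_s$ equals a function of $U$ and the seed alone.
\end{lem}

\begin{proof}
Put $\beta=\nabla_x\log\K$. Use the seed to generate a Brownian motion $B$ and, independently, to sample $\tilde X_{s'}$ from the conditional law under $\nu_{s'}$ of the first coordinate given $U_{s'}$. Solve
$$d\tilde X=dB+\beta(\tilde X,U)\,dt,\qquad dX=(I-2ee^{\sf T})\,dB+\beta(X,U)\,dt,$$
where $e=(X-\tilde X)/|X-\tilde X|$, until $X$ and $\tilde X$ meet. Afterwards let $X=\tilde X$. The coefficients are locally Lipschitz before the meeting time, so the solution is strong. By L\'evy's theorem, each of $(X,U)$ and $(\tilde X,U)$ solves \eqref{sde} with $c=0$ and initial law $\nu_{s'}$. Hence neither leaves $\Omega$, and $X$ defines a scheme. Since $\tilde X$ is a function of $U$ and the seed, it remains to bound $a(t)=P(X_t\ne\tilde X_t)$.

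Dividing space by $\sqrt t$ and time by $t$ maps the interval $[t,2t]$ to $[1,2]$ and replaces $r$ by $r\sqrt t$. As $t\to0$, the law of $X_t/\sqrt t$ under $Q$ converges to its rational counterpart, by the Girsanov comparison of Section~\ref{s-pre}. By Propositions~\ref{kernel} and~\ref{support}, the rescaled $\nu_t$ therefore converges to a law carried by the open convex set $\Omega_0$. So we can choose $t_*\le s$, a compact convex set $A$ and a compact neighbourhood $A'\subset\Omega_0$ of $A$ such that, for all $t\le t_*$:
\begin{itemize}
\item the rescaled $\nu_t$ gives $A$ mass at least $1-\delta/4$;
\item the rescaled $\beta$ is bounded and Lipschitz on $A'$, uniformly in $t$.
\end{itemize}

We claim that if both rescaled pairs are in $A$ at time $1$, then they meet by time $2$ with conditional probability at least some $p>0$, which depends only on $A$, $A'$ and these bounds. Write $D=|X-\tilde X|$ and $m=(X+\tilde X)/2$. Until the pairs meet or one of them leaves $A'$, It\^o's formula gives
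$$dD=-2\ip e{dB}+O(1)\,dt,\qquad dm=(I-ee^{\sf T})\,dB+O(1)\,dt,\qquad de=O(1)\,dt .$$
Let $\ell=1+\operatorname{diam}A$. Change the measure so that, during this period and up to time $1+\tau$, the process $B$ has drift $\ell e/\tau$. Under the new measure $D$ decreases at rate $2\ell/\tau$, while $m$, $e$ and $U$ stay constant, up to errors which tend to zero in probability as $\tau\to0$, uniformly in the starting points. Thus both pairs stay close to the segment joining their starting points, which lies in $A$. For a suitable fixed $\tau<1$ they therefore meet by time $1+\tau$ with probability at least $1/2$. The density of the change of measure has second moment at most $e^{\ell^2/\tau}$. By the Cauchy--Schwarz inequality, the claim holds with $p=e^{-\ell^2/\tau}/4$.

For $s'\le t\le t_*/2$ it follows that $a(2t)\le a(t)-p\,(a(t)-\delta/2)$. Taking $s'=2^{-j}t_*$ with $j$ large gives $a(s)\le a(t_*)\le\delta/2+(1-p)^j\le\delta$.
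\end{proof}

\begin{lem}\label{step}
Let $\Psi$ be a scheme on $[s,\infty)$, where $s<1$, and let $\delta>0$. There are $s''\in(0,s/2)$ and a scheme on $[s'',\infty)$ under which $(X,U)|_{[s,\infty)}$ has the same law as under $\Psi$, and
$$P\Big(\sup_{s\le t\le1/s}|X_t-\Gamma_t(U)|>\delta\Big)\le3\delta$$
for some Borel function $\Gamma$ of $U$ alone.
\end{lem}

\begin{proof}
Run the scheme of Lemma~\ref{forget} on $[s',s]$ and continue with $\Psi$, using independent parts of one seed $\xi$. By Lemma~\ref{glue} this is a scheme $\Psi'$ on $[s',\infty)$. With probability at least $1-\delta$, the path $X|_{[s,\infty)}$ coincides with a function of $U|_{[s',\infty)}$ and $\xi$. Approximating this function in probability, we find $j$ and a Borel function $\Gamma'$, which depends on $\xi$ only through its first $j$ binary digits, such that
\be\label{digits}
P\Big(\sup_{s\le t\le1/s}\big|X_t-\Gamma'_t(U|_{[s',\infty)},\xi)\big|>\delta\Big)\le2\delta .
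\ee

Put $s''=s'/2$ and run \eqref{sde} with $c=0$ on $[s'',s']$. Let $\mathcal H$ be the $\sigma$-field generated by $X|_{[s'',s']}$ and $U_{s'}$, and let $Y$ be the first coordinate of $U_{s''}$. By Girsanov's theorem, the law of $(X,U)$ on this interval is absolutely continuous with respect to that of a Brownian motion in $\R^{2n}$ started from Lebesgue measure. Hence $Y$ has a conditional density given $\mathcal H$.

Let $\theta_N$ be the fractional part of $NY$, and let $H_N$ be its conditional distribution function given $\mathcal H$. Then $H_N$ is continuous, so $\xi_N=H_N(\theta_N)$ is exactly uniform and independent of $\mathcal H$. By the Riemann--Lebesgue lemma, the conditional law of $\theta_N$ converges to the uniform law as $N\to\infty$. Therefore $\xi_N-\theta_N\to0$ almost surely. Choose $N$ so that $\xi_N$ and $\theta_N$ have the same first $j$ digits with probability at least $1-\delta$.

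Now continue after time $s'$ by $\Psi'$, with seed $\xi_N$. By Lemma~\ref{glue} this is a scheme on $[s'',\infty)$, the law of $(X,U)|_{[s,\infty)}$ is unchanged, and \eqref{digits} holds with $\xi=\xi_N$. Since $\theta_N$ is a function of $U$, we may take $\Gamma(U)=\Gamma'(U|_{[s',\infty)},\theta_N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $T<1$. Let $\Psi_0$ be the scheme on $[T,\infty)$ defined by \eqref{sde}, and put $s_0=T$. Applying Lemma~\ref{step} repeatedly, with $\delta=2^{-j}$ at step $j$, gives schemes $\Psi_j$ on $[s_j,\infty)$ with $s_j\to0$. The laws of $(X,U)$ under these schemes are consistent, so they define a continuous process $(X,U)$ on $(0,\infty)$.

By (b), $X$ has law $Q$, and the conditional law of $U_t$ given $X|_{(0,t]}$ is $\Sigma_0(X_t,\cdot)$. By (a), the increments of $U$ after time $t$ form a Brownian motion independent of $(X,U)|_{(0,t]}$. As $U_{s_j}$ is centred Gaussian with covariance $s_jI$, the process $U$ is a standard Brownian motion started at zero.

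By Lemma~\ref{step}, each $X_t$ is a limit in probability of functions of $U$, and so is almost surely a function of $U$. Since $(X_t,U|_{[0,t]})$ is independent of the later increments of $U$, it is almost surely a function of $U|_{[0,t]}$. Choose a Borel version $\Pi_q$ of this function for each rational $q>0$. Put $\Pi\eta(0)=0$ and, for $t>0$, define $\Pi\eta(t)=\lim_{q\uparrow t}\Pi_q\eta$ when the limit exists and $\Pi\eta(t)=0$ otherwise. Then $X=\Pi U$ almost surely. This proves the theorem for $\la=0$.

On $[0,t]$, Brownian motion with drift $\la$ has density $e^{\ip\la{U_t}-t|\la|^2/2}$ with respect to the law of $U$. The conditional expectation of this density given $X|_{[0,t]}$ is $e^{-t|\la|^2/2}\phi_\la(X_t)$, which is \eqref{doob}. This gives (i), and (ii) follows from Bayes' formula. The same weight was used at the end of the proof of Theorem~\ref{flow}, which gives (iii).
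\end{proof}

\begin{rem}
The last step can be reversed. If a non-anticipating transformation satisfies (i) for all $\la$, then $\phi_\la(X_t)=E[e^{\ip\la{U_t}}\,|\,X_s,\ s\le t]$. A positive Laplace representation of the eigenfunctions is thus necessary for a Pitman theorem of this kind, and Theorem~\ref{pos} cannot be avoided.
\end{rem}

\begin{rem}
Taking $c=0$ in Theorem~\ref{main} gives a further relation between the two types of dynamics discussed in~\cite{toda}. After any positive time, the dynamics with independent noise has the same law as the input and output of a deterministic path transformation.
\end{rem}

\begin{ex}
Let $R=A_{N-1}$, $r=0$ and $k=\beta/2$, and restore the centre of mass. For $\beta\ge1$ with $\beta>6/(N-1)$, Theorem~\ref{main} gives a Pitman representation of Dyson's process
$$dx_i=dB_i+\frac\beta2\sum_{j\ne i}\frac{dt}{x_i-x_j},\qquad x(0)=0 .$$
This includes the eigenvalues of a real symmetric matrix Brownian motion ($\beta=1$) for $N\ge8$. In that case, given the history of the eigenvalues, the current value of the input path is distributed as the diagonal of the matrix. Similarly, taking $r=1$ and $\la=\rho$ represents the radial part of Brownian motion on any irreducible symmetric space of non-compact type whose multiplicities satisfy \eqref{H}.
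\end{ex}

\end{document}
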